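\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\bar{\mathbb{E}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
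\newtheorem{assum}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Time-uniform mean field limit of ESRF]{Time-uniform mean field limit of Ensemble Square Root Filters with nonlinear signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an Ensemble Square Root Filter with $M$ members for a signal with Lipschitz drift and linear, noisy observations. We prove that the ensemble members, their mean and their covariance converge to the mean field limit in $L^p$ at the optimal rate $M^{-1/2}$, uniformly over all times. This holds in discrete and in continuous time, in two regimes: for small Lipschitz perturbations of any detectable linear model, and for an arbitrary Lipschitz drift if the whole state is observed with sufficiently small noise. The signal may be unstable, and no inflation is used. In continuous time we also obtain the rate $M^{-1/2}$ on bounded time intervals for every Lipschitz drift and every observation matrix, without stopping times.
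\end{abstract}

\maketitle

\section{Introduction}\label{intro}
\noindent
Ensemble Square Root Filters (ESRF) estimate a hidden signal by propagating $M$ particles with the model and correcting them by a deterministic version of the Kalman update. We consider the setting
\begin{equation}\label{modelD}
X_k = B(X_{k-1}) + CW_k, \qquad Y_k = HX_k + \Gamma V_k,
\end{equation}
and its continuous-time counterpart
\begin{equation}\label{modelC}
\dd X_t = B(X_t)\dd t + C\dd W_t, \qquad \dd Y_t = HX_t\dd t + \Gamma \dd V_t .
\end{equation}
Here $B:\R^d\to\R^d$ is globally Lipschitz, $H\in\R^{q\times d}$, and $W$, $V$ are independent standard Gaussian sequences (resp.\ Brownian motions), independent of $X_0$. The matrices $C$ and $\Gamma$ are invertible, and $Q:=CC^T$, $R:=\Gamma\Gamma^T$.

Lange and Stannat \cite{LS} identified the limit $M\to\infty$ of the ESRF for these models. In discrete time they proved propagation of chaos with the $L^p$-rate $M^{-1/2}$ at each fixed time, with a constant depending on that time. In continuous time they proved convergence in probability on bounded intervals, with a rate only up to the time at which an empirical covariance first exceeds a given level. A filter is run over many assimilation cycles with a fixed $M$, so one would like to know whether the sampling error accumulates.

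For nonlinear signals in discrete time, the estimates of \cite{LMT}, \cite{CMSV} and \cite{JBHM} for other ensemble filters are also restricted to a finite horizon. In continuous time, a fully observed variant was studied in \cite{dWRS}. Well-posedness of the mean field equation, which is assumed in \cite{LS}, was established in \cite{ES}. Rates without stopping have been obtained for \emph{bounded} observation functions: logarithmic ones in \cite{CNNR}, and those suggested by the law of large numbers in \cite{Ertel}. This excludes \eqref{modelC}.

Time-uniform estimates are known mainly for linear Gaussian models. In continuous time, see \cite{DT} for stable signals and the review \cite{BD} for the unstable case. In discrete time, \cite{DH} treats the scalar Ensemble Kalman Filter, \cite{DNR} its multivariate sample covariance, and \cite{CSW} the ESRF without model noise. The long-time behavior of the mean field filter itself, for linear detectable models, is the subject of \cite{HPS}. The nonlinear result \cite{DKT} concerns a different algorithm, in which the drift is linearized around the mean, and requires a stable signal. In the linear case the covariance solves a closed Riccati equation. For nonlinear $B$ it depends on the whole ensemble and on the observations, and the errors of mean, covariance and particles all drive one another.

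In this paper we prove the following.
\begin{itemize}
\item The rate $M^{-1/2}$ holds in $L^p$ \emph{uniformly in time} if $B$ is a small Lipschitz perturbation of a matrix $A$ with $(A,H)$ detectable. It also holds for \emph{every} Lipschitz $B$ if $H$ is injective and the observation noise is small. See Theorem \ref{thmD} for discrete time and Theorem \ref{thmC} for continuous time.
\item In continuous time, the rate $M^{-1/2}$ holds in every $L^p$ on bounded intervals, for all Lipschitz $B$, all $H$ and all $M\ge2$, without stopping (Theorem \ref{thmFin}).
\end{itemize}
To our knowledge these are the first time-uniform mean field estimates for these filters with a nonlinear signal. The rate cannot be improved (Remark \ref{remSharp}), and for linear models in discrete time detectability is also necessary (Proposition \ref{propNec}). We require exponential moments of the initial laws, whereas \cite{LS} works with polynomial moments.

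We use the synchronous coupling of \cite{LMT}, \cite{LS} and two classical facts from Kalman filtering (see \cite{AM}, \cite{BD}, \cite{DNR}): the inverse covariance is a Lyapunov function for the closed-loop dynamics, and the difference of two Riccati flows factorizes. The main step is to combine all errors into one functional, measured in the metric of the regularized \emph{empirical} covariance, whose growth rate is at most linear in the spread of the ensemble and in the tracking error. Large values of these quantities are then compensated by an exponential weight, in the spirit of \cite{HM}. Exponential moments of the empirical covariance were used before in \cite{Ertel}.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and the spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_p$ for the norm of $L^p(\P)$. Expectations are taken over all randomness, including the observations. Symmetric matrices are ordered as quadratic forms. We set
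\[
\Theta:=H^TR^{-1}H,\qquad \kappa:=\lambda_{\min}(Q)>0 .
\]
For a family $a=(a^{(i)})_{i\le M}$ let
\[
[a]:=\frac1M\sum_{i=1}^M a^{(i)},\qquad |a|_M:=\big[\|a\|^2\big]^{1/2}.
\]
The positive constants $c$ and $\cC$ may change from line to line and never depend on $M$. The pair $(A,H)$ is \emph{detectable} if $A-LH$ is stable for some matrix $L$. Stable means that the spectrum lies in the open unit disc (discrete time) or in the open left half plane (continuous time).

\section{Algorithms}\label{algo}
\noindent
Let $X_0^{(i)}$, $i\ge1$, be i.i.d.\ with law $\bar\pi_0$ and let $w^{(i)}$ be independent copies of $W$. All of these are independent of each other and of $(X_0,W,V)$. We write $\bE$ for the conditional expectation given $(X_0,W,V)$. For the mean field processes below this is the same as conditioning on the observations. The following is assumed throughout; it holds, for instance, for Gaussian or compactly supported laws.

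\begin{assum}\label{assInit}
$\E e^{s\|X_0\|}+\E e^{s\|X_0^{(1)}\|}<\infty$ for all $s>0$.
\end{assum}

\noindent
The two initial laws need not agree. For an ensemble $(X^{(i)})$ and mean field particles $(\bar X^{(i)})$ we always write
\begin{align*}
m&:=[X^{(\cdot)}], & \xi^{(i)}&:=X^{(i)}-m, & P&:=\tfrac{M}{M-1}[\xi\xi^T],\\
\bar m&:=\bE\bar X^{(1)}, & \bar\xi^{(i)}&:=\bar X^{(i)}-\bar m, & \bar P&:=\bE\,\bar\xi^{(1)}(\bar\xi^{(1)})^T .
\end{align*}

\subsection{Discrete time}
For $P\ge0$ let
\[
\cK(P):=PH^T(R+HPH^T)^{-1},\qquad \Psi(P):=(\Id-\cK(P)H)P\le P .
\]
Starting from $X_0^{(i),a}=X_0^{(i)}$, the ESRF alternates forecast and analysis steps:
\begin{equation}\label{ESRF}
\begin{aligned}
X_k^{(i),f}&=B\big(X_{k-1}^{(i),a}\big)+Cw_k^{(i)},\\
X_k^{(i),a}&=m_k^f+\cK(P_k^f)\big(Y_k-Hm_k^f\big)+\cT(P_k^f)\,\xi_k^{(i),f}.
\end{aligned}
\end{equation}
The mean field particles $\bar X_k^{(i),f/a}$ obey the same recursion, with the same initial values and noises, but with $\bar m,\bar P,\bar\xi$ in place of $m,P,\xi$. The conditions on $\cT$ are those of \cite{LS}.

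\begin{assum}\label{assT}
For all $P,P'\ge0$ we have $\cT(P)P\,\cT(P)^T=\Psi(P)$ and
\[
\|\cT(P)\|\le\cC(1+\|P\|),\qquad \|\cT(P)-\cT(P')\|\le\cC(1+\|P\|^2+\|P'\|^2)\|P-P'\| .
\]
\end{assum}

\noindent
By \cite[Section 2.1]{LS}, this covers the unperturbed filter of \cite{WH} as well as the Ensemble Adjustment and Ensemble Transform Kalman Filters (EAKF, ETKF; see \cite{Tip}). For the latter two, $\cT(P)=(\Id+P\Theta)^{-1/2}$.

We recall the standard relations, valid for all $P,P'\ge0$ and $L\in\R^{d\times q}$:
\begin{align}
\Psi(P)&=(\Id-\cK(P)H)P(\Id-\cK(P)H)^T+\cK(P)R\,\cK(P)^T,\label{joseph}\\
A\Psi(P)A^T&\le (A-LH)P(A-LH)^T+LRL^T,\label{optgain}\\
\Psi(P)-\Psi(P')&=(\Id-\cK(P)H)(P-P')(\Id-\cK(P')H)^T,\label{diffPsi}\\
\cK(P)-\cK(P')&=(\Id-\cK(P)H)(P-P')H^T(R+HP'H^T)^{-1}.\label{diffK}
\end{align}
The first two follow by completing a square, the last two from $\Id-\cK(P)H=(\Id+P\Theta)^{-1}$.

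\subsection{Continuous time}
The continuous-time ESRF and its mean field particles, both started at $X_0^{(i)}$, solve
\begin{align}
\dd X_t^{(i)}&=B(X_t^{(i)})\dd t+C\dd w_t^{(i)}+P_tH^TR^{-1}\Big(\dd Y_t-\tfrac12H\big(X_t^{(i)}+m_t\big)\dd t\Big),\label{EnKBF}\\
\dd \bar X_t^{(i)}&=B(\bar X_t^{(i)})\dd t+C\dd w_t^{(i)}+\bar P_tH^TR^{-1}\Big(\dd Y_t-\tfrac12H\big(\bar X_t^{(i)}+\bar m_t\big)\dd t\Big).\label{MF}
\end{align}
For globally Lipschitz $B$ both equations have unique global strong solutions; see \cite[Section 2.2]{LS} for \eqref{EnKBF} and \cite{ES}, \cite{Ertel} for \eqref{MF}.

\subsection{The coupling error}
At any time, and in discrete time at either stage $f$ or $a$, set
\[
r^{(i)}:=X^{(i)}-\bar X^{(i)},\quad \delta:=m-\bar m,\quad \rho^{(i)}:=\xi^{(i)}-\bar\xi^{(i)}=r^{(i)}-\delta,\quad D:=P-\bar P,
\]
and let $e:=X-\bar m$ be the tracking error of the mean field filter. The quantity to be estimated is
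\[
\cE:=\|r^{(1)}\|+\|\delta\|+\|D\| .
\]
We collect the errors of the mean and of the centered particles in the $d\times(M+2)$ matrix
\[
\cR:=\big(\delta,\ \rho^{(1)},\ M^{-1/2}\rho^{(1)},\dots,M^{-1/2}\rho^{(M)}\big).
\]
Then, using exchangeability for the last bound,
\begin{equation}\label{RE}
\cE\le3\|\cR\|_F+\|D\|,\qquad |r|_M\le2\|\cR\|_F,\qquad \big\|\|\cR\|_F\big\|_p\le5\|\cE\|_p\quad(p\ge2).
\end{equation}

Given a matrix $A$, we write $B(x)=Ax+f(x)$ and $\eps:=\|f\|_{\Lip}$, and define
\[
\varphi^{(i)}:=f(X^{(i)})-[f(X^{(\cdot)})],\quad \bar\varphi^{(i)}:=f(\bar X^{(i)})-\bE f(\bar X^{(1)}),\quad g^{(i)}:=f(X^{(i)})-f(\bar X^{(i)}).
\]
In discrete time these three are always evaluated at the analysis stage. They satisfy
\begin{equation}\label{phi}
\begin{gathered}
\varphi^{(i)}-\bar\varphi^{(i)}=g^{(i)}-[g]-[\bar\varphi],\qquad \|g^{(i)}\|\le\eps\|r^{(i)}\|,\qquad |\varphi|_M\le\eps|\xi|_M,\\
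\bE\|\bar\varphi^{(1)}\|^2\le\eps^2\tr\bar P,\qquad \|f(x)-\bE f(\bar X^{(1)})\|\le\eps\big(\|x-\bar m\|+\sqrt{\tr\bar P}\big).
\end{gathered}
\end{equation}
Under $\bE$ the mean field particles are i.i.d. For any family $a$ with this property, $p\ge2$ and $s>0$,
\begin{equation}\label{LLN}
\big\|[a]-\bE a^{(1)}\big\|_p\le\cC_pM^{-1/2}\|a^{(1)}\|_p,\qquad \E e^{s|a|_M}\le2\,\E e^{s\|a^{(1)}\|}.
\end{equation}
The first bound is the Marcinkiewicz--Zygmund inequality. The second is Jensen's inequality for the convex function $x\mapsto\cosh(s\sqrt x)$.

\section{Mean field limit - discrete time}\label{secD}

\subsection{Main results}

\begin{theorem}\label{thmD}
Let Assumptions \ref{assInit} and \ref{assT} hold and let $p\ge2$. In each of the following two cases there is $M_0$ such that
\begin{equation}\label{mainD}
\sup_{M\ge M_0}\ \sup_{k\ge1}\ \sqrt M\,\big\|\cE_k^{f/a}\big\|_p<\infty .
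\end{equation}
\begin{itemize}
\item[(a)] $(A,H)$ is detectable and $\|B-A\|_{\Lip}\le\eps_0$, where $\eps_0>0$ depends only on $p,A,H,Q,R$ and $\cT$.
\item[(b)] The filter is the EAKF or the ETKF, $B$ is any Lipschitz map, $H$ is injective, and $\Gamma=\sigma\Gamma_0$ with $0<\sigma\le\sigma_0$, where $\sigma_0>0$ depends only on $p,\|B\|_{\Lip},H,Q$ and $\Gamma_0$.
\end{itemize}
The threshold $M_0$ does not depend on the initial laws.
\end{theorem}

\begin{remark}\label{remSharp}
The rate is optimal at every time. Indeed, $\delta_k^f$ is the sum of $C[w_k]$ and a term independent of it, so that $\E\|\delta_k^f\|^2\ge\tr(Q)/M$.
\end{remark}

For the proof fix $k\ge1$. Symbols without indices refer to the forecast at time $k$, a superscript $a$ to the analysis at time $k$, and a subscript $+$ to the forecast at time $k+1$. Put $w^{(i)}:=w^{(i)}_{k+1}$ and $z^{(i)}:=A\xi^{(i),a}+\varphi^{(i)}$. The analysis step gives $P^a=\Psi(P)$, $\bar P^a=\Psi(\bar P)$ and
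\begin{equation}\label{analysis}
\begin{aligned}
\delta^a&=(\Id-\cK(P)H)\delta+(\cK(P)-\cK(\bar P))(He+\Gamma V_k),\\
\rho^{(i),a}&=\cT(P)\rho^{(i)}+(\cT(P)-\cT(\bar P))\bar\xi^{(i)},\\
e^a&=(\Id-\cK(\bar P)H)e-\cK(\bar P)\Gamma V_k,\qquad \bar\xi^{(i),a}=\cT(\bar P)\bar\xi^{(i)} .
\end{aligned}
\end{equation}
The forecast step gives
\begin{equation}\label{forecast}
\begin{gathered}
\xi^{(i)}_+=z^{(i)}+C(w^{(i)}-[w]),\qquad \bar\xi_+^{(i)}=A\bar\xi^{(i),a}+\bar\varphi^{(i)}+Cw^{(i)},\\
e_+=Ae^a+f(X_k)-\bE f(\bar X^{(1),a})+CW_{k+1}.
\end{gathered}
\end{equation}
We measure the size of the state and of the noise by
\begin{align*}
U_k&:=1+\sqrt{\tr P}+\|e\|+\|\bar\xi^{(1)}\|+|\bar\xi|_M,\\
\zeta_k&:=1+\|V_k\|+\|W_{k+1}\|+\|w^{(1)}\|+\sqrt M\,\|[w]\|\\
&\qquad+\sqrt M\,\frac{\|[zw^T]\|}{|z|_M}+\Big(\sqrt M\,\|[ww^T]-\Id\|\Big)^{1/2},
\end{align*}
with $0/0:=0$. Note that $|w|_M\le\cC\zeta_k$. Let $\cF_k$ be generated by the initial data, by $W_j,w_j^{(i)}$ for $j\le k$, and by $V_j$ for $j<k$. Then $U_k$ is $\cF_k$-measurable and $\zeta_k$ is $\cF_{k+1}$-measurable.

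The symbol $\cP$ stands for $\cC(U_k+\zeta_k)^n$, where $n$ is an absolute integer that may change from line to line. Finally, $\cJ(P)\cR$ denotes the matrix obtained by multiplying the first column of $\cR$ by $\Id-\cK(P)H$ and all other columns by $\cT(P)$.

\begin{lemma}\label{lemStep}
There is $\beta$, depending only on $d$ and $q$, with $\E[e^{\zeta_k^2/\beta}\,|\,\cF_k]\le2$. Moreover, if $\eps\le b$ and $\tr\bar P\le b$ for a constant $b$, then:
\begin{itemize}
\item[(i)] $\|\cR^a-\cJ(P)\cR\|_F+\|D^a\|\le\cP\|D\|$, and hence $\|\cR^a\|_F\le\cP(\|\cR\|_F+\|D\|)$.
\item[(ii)] $P_+=AP^aA^T+Q+F+N$ and $\bar P_+=A\bar P^aA^T+Q+\bar F$, where
\[
\|F\|\le\cC\eps\tr P^a,\quad \|\bar F\|\le\cC\eps\tr\bar P^a,\quad \|N\|\le\cC M^{-1/2}\big(1+\sqrt{\tr P^a}\big)\zeta_k^2 .
\]
\item[(iii)] There is $\chi_k\ge0$ with $\|\chi_k\|_p\le\cC_pM^{-1/2}\|U_k\|_{2p}^2$ for all $p\ge2$ and
\[
\|\cR_+-A\cR^a\|_F+\|D_+-AD^aA^T\|\le\cP\big(\eps\|\cR^a\|_F+\chi_k\big).
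\]
\end{itemize}
The constants in (i) depend only on $b,H,R,\cT$. Those in (ii) and (iii) depend only on $b,A,Q$ and an upper bound for $\|\cT(\bar P)\|$.
\end{lemma}

\noindent
The proof is in Appendix \ref{appStep}. The next lemma, proved in Appendix \ref{appRec}, shows that a contraction which degenerates for large states survives a small polynomial perturbation.

\begin{lemma}\label{lemRec}
Let $p\ge2$, $\theta\in(0,1)$, $\beta\ge1$, $c\in(0,\frac12]$ and $n\ge1$. For $k\ge k_0$ let $\tilde U_k\ge1$ be $\cF_k$-measurable and $\zeta_k\ge0$ be $\cF_{k+1}$-measurable, with
\begin{equation}\label{driftD}
\tilde U_{k+1}\le\theta\tilde U_k+\beta\zeta_k,\qquad \E\big[e^{\zeta_k^2/\beta}\,\big|\,\cF_k\big]\le2 .
\end{equation}
Put $\Lambda_k:=\tilde U_k+\zeta_k$ and let $Z_k,\chi_k\ge0$ satisfy
\begin{equation}\label{recZ}
Z_{k+1}\le\big(1-c\Lambda_k^{-2}+\omega\Lambda_k^n\big)Z_k+\Lambda_k^n\chi_k .
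\end{equation}
There are $\omega_0>0$ and $\cC$, depending only on $p,\theta,\beta,c,n$, such that for $0\le\omega\le\omega_0$
\[
\sup_{k\ge k_0}\|Z_k\|_p\le\cC\,\E\big[e^{\tilde U_{k_0}}\big]\Big(\|Z_{k_0}\|_{4p}+\sup_{k\ge k_0}\|\chi_k\|_{4p}\Big).
\]
Further, \eqref{driftD} alone implies $\sup_{k\ge k_0}\E\Lambda_k^j\le\cC_j\,\E e^{\tilde U_{k_0}}$ for every $j\ge1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmD}]
\emph{Step 1: fixed times.} We have $Q\le\bar P_k^f$ and $\tr\bar P_{k+1}^f\le\|B\|_{\Lip}^2\tr\bar P_k^f+\tr Q$. Hence Lemma \ref{lemStep} applies at each $k$ with a deterministic $b=b_k$. By \eqref{phi}, \eqref{analysis} and \eqref{forecast}, $U_{k+1}\le\cC_k(U_k+\zeta_k)$. By parts (i) and (iii) of the lemma,
\[
\|\cR_+\|_F+\|D_+\|\le\cP(\|\cR\|_F+\|D\|+\chi_k).
\]
At $k=1$ the two forecast ensembles coincide, so \eqref{LLN} applies. Induction and H\"older's inequality give, for every fixed $k$ and all $s>0$, $j\ge2$,
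\begin{equation}\label{burnin}
\sup_{M\ge2}\Big(\E e^{sU_k}+\sqrt M\,\|\cE_k^{f/a}\|_j\Big)<\infty .
\end{equation}

\emph{Step 2: the size of the state in case (a).} Let $\eps\le1$. In this step and the next, the constants in the pathwise inequalities do not depend on $k$, $f$ or the initial laws. Choose $L$ and $S>0$ such that $\theta_0:=\|S^{1/2}(A-LH)S^{-1/2}\|<1$, and put $u(P):=\sqrt{\tr(SP)}$. By \eqref{optgain}, $u(AP^aA^T)\le\theta_0u(P)+\cC$, and likewise for $\bar P$. Minkowski's inequality in \eqref{forecast}, together with \eqref{phi}, gives
\begin{equation}\label{uP}
u(P_+)\le(\theta_0+\cC\eps)u(P)+\cC\zeta_k,\qquad u(\bar P_+)\le(\theta_0+\cC\eps)u(\bar P)+\cC .
\end{equation}
For small $\eps$ there are therefore a constant $b\ge1$, independent of the initial laws, and a deterministic time $k_0$, such that $\tr\bar P_k^f\le b$ for $k\ge k_0$. Let $k\ge k_0$ from now on.

Let $J(P)$ be either $A(\Id-\cK(P)H)$ or $A\cT(P)$. By \eqref{joseph} and Assumption \ref{assT},
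\begin{equation}\label{JPJ}
J(P)PJ(P)^T\le A\Psi(P)A^T .
\end{equation}
For small $\eps$ we have $\|\bar F\|\le\kappa/2$. Then $J(\bar P)\bar PJ(\bar P)^T\le\bar P_+-\frac\kappa2\Id$, so that
\begin{equation}\label{barcontr}
\big\|\bar P_+^{-1/2}J(\bar P)\bar P^{1/2}\big\|^2\le1-\frac{\kappa}{2b}.
\end{equation}
Define
\[
\tilde U_k:=1+u(P)+\|\bar P^{-1/2}e\|+\|\bar P^{-1/2}\bar\xi^{(1)}\|+|\bar P^{-1/2}\bar\xi|_M ,
\]
so that $cU_k\le\tilde U_k\le\cC U_k$. By \eqref{phi}, \eqref{analysis} and \eqref{forecast}, with the respective choice of $J$,
\[
\|e_+-J(\bar P)e\|\le\cC(\eps\|e\|+\zeta_k),\qquad \|\bar\xi^{(i)}_+-J(\bar P)\bar\xi^{(i)}\|\le\cC\big(\eps\|\bar\xi^{(i)}\|+1+\|w^{(i)}\|\big).
\]
With \eqref{uP} and \eqref{barcontr} this proves \eqref{driftD}, with the same $\theta$ and $\beta$ for all $M$ and all sufficiently small $\eps$.

\emph{Step 3: contraction in case (a).} Let $\lambda,\gamma\in(0,1]$, $\Pi:=P+\lambda\Id$, and
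\[
Z_k:=Z^0+\gamma Z^1,\qquad Z^0:=\|\Pi^{-1/2}D\bar P^{-1/2}\|,\qquad Z^1:=\|\Pi^{-1/2}\cR\|_F .
\]
The dependence on $\lambda$ and $\gamma$ will be shown explicitly. Put $\hat P:=AP^aA^T+Q\ge\kappa\Id$. For $J=J(P)$, \eqref{JPJ} and Lemma \ref{lemStep}(ii) give
\[
J\Pi J^T\le\Big(1-\frac{\kappa}{\|\hat P\|}+\frac{\lambda\|J\|^2}{\kappa}\Big)\hat P,\qquad \hat P=P_+-F-N\le\Big(1+\frac{\|F+N\|}{\lambda}\Big)\Pi_+ .
\]
Let $a$ be the larger of the two values of $\|\Pi_+^{-1/2}J\Pi^{1/2}\|$. Since $a\le(1+a^2)/2$ and $\|\hat P\|\le\cC\Lambda_k^2$,
\[
a\le1-c\Lambda_k^{-2}+\big(\lambda+\lambda^{-1}(\eps+M^{-1/2})\big)\cP .
\]
By \eqref{diffPsi}, $AD^aA^T=J(P)DJ(\bar P)^T$ with the first choice of $J$. Thus \eqref{barcontr} and Lemma \ref{lemStep}(i), (iii) yield
\begin{align*}
Z^0_+&\le aZ^0+\lambda^{-1/2}\cP\big(\eps\|D\|+\eps\|\cR\|_F+\chi_k\big),\\
Z^1_+&\le aZ^1+\lambda^{-1/2}\cP\big(\|D\|+\eps\|\cR\|_F+\chi_k\big).
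\end{align*}
Now $\|D\|\le\cP Z^0$, $\|\cR\|_F\le\cP Z^1$ and $\cP\le\cC\Lambda_k^n$. Hence \eqref{recZ} holds, with $\chi_k$ multiplied by $\cC\lambda^{-1/2}$ and with
\[
\omega=\cC\Big(\lambda+\frac{\gamma+\eps/\gamma+M^{-1/2}}{\lambda}\Big).
\]
The number $\omega_0$ of Lemma \ref{lemRec} does not depend on $\lambda,\gamma,\eps,M$. We choose first $\lambda$, then $\gamma$, and then $\eps_0$ and $M_0$, so that $\omega\le\omega_0$ for the exponent $2p$. By \eqref{burnin} and the last assertion of that lemma, all moments of $\Lambda_k$ and of $\sqrt M\chi_k$ are bounded in $k\ge k_0$ and $M$. By \eqref{burnin} and \eqref{RE}, all moments of $\sqrt MZ_{k_0}$ are bounded in $M$. So $\sqrt M\|Z_k\|_{2p}$ is bounded in $k\ge k_0$ and $M\ge M_0$. Finally $\cE_k^{f/a}\le\gamma^{-1}\cP Z_k$ by \eqref{RE} and Lemma \ref{lemStep}(i). H\"older's inequality gives \eqref{mainD} for $k\ge k_0$, and \eqref{burnin} covers $k<k_0$.

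\emph{Step 4: case (b).} Take $A=0$, $f=B$ and $\sigma\le1$. Constants are now independent of $\sigma$ unless indicated. Let $R_0:=\Gamma_0\Gamma_0^T$ and $\Theta_0:=H^TR_0^{-1}H>0$. Then $\Psi(P)\le\sigma^2\Theta_0^{-1}$ for all $P\ge0$. On the compact convex set $\cO:=\{P=P^T:\|P-Q\|\le\kappa/2\}$ of positive definite matrices we have
\begin{gather*}
\Id-\cK(P)H=\sigma^2(\sigma^2\Id+P\Theta_0)^{-1},\qquad \cK(P)=(\sigma^2P^{-1}+\Theta_0)^{-1}H^TR_0^{-1},\\
\cT(P)=\sigma P^{1/2}\big(\sigma^2\Id+P^{1/2}\Theta_0P^{1/2}\big)^{-1/2}P^{-1/2}.
\end{gather*}
So on $\cO$ the map $\cK$ is bounded by $\cC$, the maps $\Id-\cK H$ and $\cT$ are bounded by $\cC\sigma$, and all three have Lipschitz constant at most $\cC\sigma$.

Since $\|\bar P_+-Q\|\le\|B\|_{\Lip}^2\tr\bar P^a\le\cC\sigma^2$, for small $\sigma$ we have $\bar P_k^f\in\cO$ for all $k\ge2$. For these $k$ the constants in Lemma \ref{lemStep}(ii), (iii) are uniform in $\sigma$. In particular $\|P_+-Q\|\le\cC\sigma^2+\cC M^{-1/2}\zeta_k^2$, so for small $\sigma$
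\begin{equation}\label{bad}
\mathbf 1\{P_k^f\notin\cO\}\le\cC M^{-1/2}\zeta_{k-1}^2,\qquad k\ge k_0:=3 .
\end{equation}
By \eqref{analysis} and \eqref{forecast}, $U_{k+1}\le\cC\sigma U_k+\cC\zeta_k$. Hence $\tilde U_k:=U_k+\zeta_{k-1}$ satisfies \eqref{driftD} with $\theta=\frac12$ for small $\sigma$.

Let $Z_k:=\|\cR\|_F+\|D\|$. If $P\in\cO$, then \eqref{analysis} gives $\|\cR^a\|_F\le\sigma\cP Z_k$. In any case $\|\cR^a\|_F\le\cC_\sigma\cP Z_k$ by Lemma \ref{lemStep}(i). Using \eqref{bad} and Lemma \ref{lemStep}(iii) with $A=0$, we obtain
\[
Z_{k+1}\le\big(\cC\sigma+\cC_\sigma M^{-1/2}\big)\Lambda_k^nZ_k+\cC\Lambda_k^n\chi_k .
\]
Choose $\sigma_0$, and then $M_0$ depending on $\sigma\le\sigma_0$, so that Lemma \ref{lemRec} applies with $c=\frac12$ and exponent $2p$. We conclude as in Step 3.
\end{proof}

\subsection{The linear model case}
Let $B(x)=Ax$. If $X_0$ has the Gaussian law $\bar\pi_0$, then $\bar m_k^a$ and $\bar P_k^a$ are the mean and covariance of the posterior (see \cite[Section 3.1]{LS}). Theorem \ref{thmD}(a) then bounds the distance of the ESRF from the optimal filter for all times. Its hypothesis cannot be weakened.

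\begin{proposition}\label{propNec}
Let $B(x)=Ax$. Then \eqref{mainD} holds for some $M_0$ if and only if $(A,H)$ is detectable.
\end{proposition}

\begin{proof}
Assume \eqref{mainD} and fix $M\ge M_0$. Here $\bar P_k^f$ is deterministic, so the variance of $\tr P_k^f$ is bounded in $k$. Given $z$, the terms of $\tr P_+$ that are linear and quadratic in $w$ are uncorrelated, and the linear one has variance $4(M-1)^{-1}\tr(QAP^aA^T)$. Therefore
\[
\operatorname{Var}(\tr P_+)\ge\frac{4\kappa}{M-1}\,\E\tr(AP^aA^T)=\frac{4\kappa}{M-1}\big(\E\tr P_+-\tr Q\big).
\]
So $\E\tr P_k^f$ is bounded, and by \eqref{mainD} so is $\bar P_k^f$. If $(A,H)$ were not detectable, the Hautus criterion would give a unit vector $v\in\mathbb C^d$ with $Hv=0$, $Av=\mu v$ and $|\mu|\ge1$. By \eqref{joseph}, $\bar P\ge s\,vv^*$ with $s\ge0$ implies $\bar P_+\ge(s+\kappa)vv^*$. Thus $\bar P_k^f$ would be unbounded. The converse is Theorem \ref{thmD}(a).
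\end{proof}

\section{Mean field limit - continuous time}\label{secC}

\subsection{Main results}
Our first result needs no relation between $B$ and $H$.

\begin{theorem}\label{thmFin}
Let Assumption \ref{assInit} hold, let $B$ be globally Lipschitz and let $H$ be arbitrary. Then for all $T>0$ and $p\ge2$
\[
\sup_{M\ge2}\sqrt M\,\Big\|\sup_{t\le T}\cE_t\Big\|_p<\infty .
\]
\end{theorem}

\begin{remark}
By exchangeability the same bound holds for $\sup_{t\le T}|r_t|_M$. For $p=2$ this is the error estimate of \cite[Section 4]{LS} with both stopping times removed. The Borel--Cantelli lemma also gives $M^{\nu}\sup_{t\le T}|r_t|_M\to0$ almost surely for every $\nu<\frac12$.
\end{remark}

\begin{theorem}\label{thmC}
Let Assumption \ref{assInit} hold and let $p\ge2$. In each of the following two cases there is $M_0$, independent of the initial laws, such that
\[
\sup_{M\ge M_0}\ \sup_{t\ge0}\ \sqrt M\,\|\cE_t\|_p<\infty .
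\]
\begin{itemize}
\item[(a)] $(A,H)$ is detectable and $\|B-A\|_{\Lip}\le\eps_0$, where $\eps_0>0$ depends only on $p,A,H,Q,R$.
\item[(b)] $B$ is any Lipschitz map, $H$ is injective, and $\Gamma=\sigma\Gamma_0$ with $\sigma>0$ and $\sigma\|B\|_{\Lip}\le\eps_0$, where $\eps_0>0$ depends only on $p,H,Q,\Gamma_0$.
\end{itemize}
\end{theorem}

Both theorems follow from one differential inequality. For $\theta\in\{\frac12,1\}$ put $A_\theta:=A-\theta P\Theta$ and $\bar A_\theta:=A-\theta\bar P\Theta$. Let $\tilde V:=H^TR^{-1}\Gamma V$, a Brownian motion with covariance $\Theta$, and let
\begin{gather*}
F:=\tfrac{M}{M-1}[\varphi\xi^T],\qquad \bar F:=\bE\,\bar\varphi^{(1)}(\bar\xi^{(1)})^T,\\
\Phi(P,F):=AP+PA^T+Q-P\Theta P+F+F^T .
\end{gather*}
It\^o's formula gives
\begin{equation}\label{sizeeq}
\begin{aligned}
\dd P&=\Phi(P,F)\dd t+\dd N,\qquad \dd\bar P=\Phi(\bar P,\bar F)\dd t,\\
\dd\bar\xi^{(i)}&=\big(\bar A_{1/2}\bar\xi^{(i)}+\bar\varphi^{(i)}\big)\dd t+C\dd w^{(i)},\\
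\dd e&=\big(\bar A_1e+f(X)-\bE f(\bar X^{(1)})\big)\dd t+C\dd W-\bar P\dd\tilde V,
\end{aligned}
\end{equation}
where $\dd N:=\frac1{M-1}\sum_i\big(C\dd w^{(i)}(\xi^{(i)})^T+\xi^{(i)}(C\dd w^{(i)})^T\big)$. With $G:=F-\bar F$, the errors satisfy
\begin{equation}\label{erreq}
\begin{aligned}
\dd D&=\big(A_1D+D\bar A_1^T+G+G^T\big)\dd t+\dd N,\\
\dd\delta&=\big(A_1\delta+D\Theta e+[g]+[\bar\varphi]\big)\dd t+D\dd\tilde V+C\dd[w],\\
\dd\rho^{(i)}&=\big(A_{1/2}\rho^{(i)}-\tfrac12D\Theta\bar\xi^{(i)}+g^{(i)}-[g]-[\bar\varphi]\big)\dd t-C\dd[w].
\end{aligned}
\end{equation}
Here $[w]$ is still the ensemble average; quadratic variations are written $\langle\cdot\rangle$. In this section we set
\begin{align*}
U&:=\big(1+\tr P+\|e\|^2+\|\bar\xi^{(1)}\|^2+|\bar\xi|_M^2\big)^{1/2},\\
\chi&:=M^{-1/2}+\|[\bar\varphi]\|+\|[\bar\varphi\bar\xi^T]-\bar F\|+\big||\bar\xi|_M^2-\tr\bar P\big| .
\end{align*}
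For $\lambda,\gamma\in(0,1]$ with $4\lambda\|A\|\le\kappa$, let $\Pi:=P+\lambda\Id$, $\bar\Pi:=\bar P+\lambda\Id$ and
\[
Z:=Z^0+\gamma^2Z^1,\qquad Z^0:=\|\Pi^{-1/2}D\bar\Pi^{-1/2}\|_F^2,\qquad Z^1:=\|\Pi^{-1/2}\cR\|_F^2 .
\]

\begin{lemma}\label{lemLyap}
For $\theta\in\{\frac12,1\}$ we have $A_\theta\Pi+\Pi A_\theta^T-\Phi(P,F)\le\ell_\lambda(\tr P)\,\Pi$, where
\[
\ell_\lambda(x):=-\frac{\kappa}{2(1+x)}+2\Big(\|\Theta\|\sqrt\lambda+\frac{\eps}{\sqrt\lambda}\Big)\sqrt x .
\]
The same holds with $\bar A_\theta,\bar\Pi,\bar P,\bar F$ in place of $A_\theta,\Pi,P,F$.
\end{lemma}

\begin{lemma}\label{lemKey}
On any time interval on which $\tr\bar P\le b$, there is a continuous local martingale $\cM$ with
\begin{equation}\label{key}
\dd Z\le\Big(\Big(-\frac{\kappa}{2U^2}+\omega U\Big)Z+\psi\Big)\dd t+\dd\cM,\qquad \dd\langle\cM\rangle\le(\omega Z^2+\psi Z)\dd t .
\end{equation}
Here $\psi:=\cC_{\lambda,\gamma,\eps}U^4\chi^2$, and $\omega$ is any number with
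\begin{equation}\label{omega}
\omega\ge\cC\sqrt\lambda+\cC_\lambda\big(\gamma+\eps/\gamma+1/M\big).
\end{equation}
The constants depend only on $b,H,Q,R$ and on the indicated parameters.
\end{lemma}

\begin{lemma}\label{lemWeight}
Let $I$ be a deterministic interval with left endpoint $t_0\in I$ on which $\tr\bar P\le b$. Let $\tilde U$ be an It\^o process on $I$, with martingale part $\cN$, such that
\begin{equation}\label{driftC}
cU\le\tilde U\le\cC U,\qquad \dd\tilde U\le(\beta-\alpha U)\dd t+\dd\cN,\qquad \dd\langle\cN\rangle\le\beta\,\dd t,
\end{equation}
where $\alpha,\beta>0$ do not depend on $M$. Assume $\sup_M\E e^{sU_{t_0}}<\infty$ for all $s>0$. Then $\sup_M\sup_{t\in I}\E e^{sU_t}<\infty$ for all $s>0$.

Moreover, fix $p\ge2$ and $\eta,\omega>0$. For all $M$ satisfying \eqref{omega}, the process $\Xi:=Z^pe^{\eta\tilde U}$ obeys
\begin{equation}\label{Xi}
\cE^{2p}\le\cC\,\Xi,\qquad \dd\Xi\le(\varrho\,\Xi+\Sigma)\dd t+\dd\cM',\qquad \sup_{t\in I}\E\Sigma_t\le\cC M^{-p},
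\end{equation}
with a local martingale $\cM'$, a process $\Sigma\ge0$, and
\[
\varrho:=-\kappa U^{-2}-(\eta\alpha-4p^2\omega)U+(\eta+\eta^2)\beta .
\]
\end{lemma}

\noindent
The three lemmata are proved in Appendices \ref{appLyap}--\ref{appWeight}.

\begin{proof}[Proof of Theorem \ref{thmFin}]
Take $A=0$, $f=B$ and $\lambda=\gamma=1$. By \eqref{phi}, $\tr\Phi(P,F)\le2\eps\tr P+\tr Q$, and likewise for $\bar P$. Hence $\tr\bar P\le b$ on $[0,T]$ for a deterministic $b$. By \eqref{sizeeq} and \eqref{phi}, both the drift of $U^2$ and the rate of its quadratic variation are at most $\cC U^2$. Since the square root is concave, $U$ has drift at most $\beta_0U$ and quadratic variation rate at most $\beta_0$, for some constant $\beta_0$. Therefore
\[
\tilde U_t:=e^{(\beta_0+1)(T-t)}U_t
\]
satisfies \eqref{driftC} on $[0,T]$ with $\alpha=1$. By Assumption \ref{assInit} and \eqref{LLN}, all exponential moments of $U_0$ and all moments of $MZ_0$ are bounded in $M$.

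Fix $\omega$ such that \eqref{omega} holds for all $M\ge2$, and apply Lemma \ref{lemWeight} with $\eta:=4p^2\omega$. Then $\varrho\le\varrho_0:=(\eta+\eta^2)\beta$. We stop the nonnegative process $e^{-\varrho_0t}\Xi_t$ when it reaches the level $x$ and localize $\cM'$. This gives
\[
x\,\P\Big[\sup_{t\le T}e^{-\varrho_0t}\Xi_t\ge x\Big]\le\E\Xi_0+\int_0^T\E\Sigma_t\,\dd t\le\cC M^{-p}.
\]
By the first bound in \eqref{Xi}, $\P[\sqrt M\sup_{t\le T}\cE_t\ge x]\le\cC x^{-2p}$ for all $x>0$. Integrating this tail proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We begin with case (a) and let $\eps\le1$.

\emph{Step 1: the covariances.} Choose $L$ and $S>0$ with $(A-LH)^TS+S(A-LH)=-2\Id$. Completing a square gives
\[
AP+PA^T-P\Theta P\le(A-LH)P+P(A-LH)^T+LRL^T .
\]
Also $|\tr(SF)|\le\eps\|S\|\tr P$. For $2\eps\|S\|\le1$ it follows that
\begin{equation}\label{trSP}
\dd\tr(SP)\le(\cC-\tr P)\dd t+\tr(S\,\dd N),\qquad \dd\tr(S\bar P)\le(\cC-\tr\bar P)\dd t,
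\end{equation}
and $\dd\langle\tr(SN)\rangle\le\cC\tr P\,\dd t$. So there are a constant $b$, independent of $f$ and of the initial laws, and a deterministic time $t_0$, such that $\tr\bar P_t\le b$ on $I:=[t_0,\infty)$.

\emph{Step 2: the size of the state.} Fix $\lambda_0\in(0,1]$ with $4\lambda_0\|A\|\le\kappa$, so small that $\ell_{\lambda_0}\le-\kappa/(4(1+b))$ on $[0,b]$ for all sufficiently small $\eps$. Put $\|x\|_*^2:=x^T(\bar P+\lambda_0\Id)^{-1}x$. Let $x$ be $e$ or one of the $\bar\xi^{(i)}$. By \eqref{sizeeq}, \eqref{phi} and Lemma \ref{lemLyap}, the drift of $\|x\|_*^2$ on $I$ is at most
\[
-c\|x\|^2+\cC\eps\|x\|(1+\|x\|)+\cC,
\]
and its quadratic variation rate is at most $\cC\|x\|^2$. Define
\[
\tilde U^2:=1+\tr(SP)+\|e\|_*^2+\|\bar\xi^{(1)}\|_*^2+\big[\|\bar\xi\|_*^2\big].
\]
For small $\eps$, these bounds and \eqref{trSP} show that $\tilde U^2$ has drift at most $\cC-c\tilde U^2$ and quadratic variation rate at most $\cC\tilde U^2$. Hence \eqref{driftC} holds on $I$, with $\alpha$ and $\beta$ depending only on $A,H,Q,R$.

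\emph{Step 3: choice of the parameters.} Put
\[
K:=\frac{6\beta}{\alpha},\qquad \eta:=\min\Big(1,\frac{\kappa}{3\beta K^2}\Big),\qquad \omega:=\frac{\eta\alpha}{8p^2}.
\]
Choose first $\lambda$, then $\gamma$, and then $\eps_0$ and $M_0$, so that \eqref{omega} holds for $\eps\le\eps_0$ and $M\ge M_0$. Then
\[
\varrho\le-\kappa U^{-2}-\tfrac12\eta\alpha U+2\eta\beta\le-\eta\beta,
\]
because the first term is at most $-3\eta\beta$ if $U\le K$, and the second is at most $-3\eta\beta$ if $U\ge K$.

By Theorem \ref{thmFin}, its proof and \eqref{RE}, all exponential moments of $U_{t_0}$ and all moments of $MZ_{t_0}$ are bounded in $M$. So Lemma \ref{lemWeight} applies, and $\E\Xi_{t_0}\le\cC M^{-p}$. Localization and Fatou's lemma, applied to $e^{\eta\beta t}\Xi_t$, give
\[
\E\Xi_t\le e^{-\eta\beta(t-t_0)}\E\Xi_{t_0}+\int_{t_0}^te^{-\eta\beta(t-s)}\E\Sigma_s\,\dd s\le\cC M^{-p},\qquad t\ge t_0 .
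\]
As $\cE^{2p}\le\cC\Xi$, this proves (a) on $I$. Theorem \ref{thmFin} covers $[0,t_0]$.

\emph{Step 4: case (b).} Set $X_t':=\sigma^{-1/2}X_{\sigma t}$ and $Y_t':=\sigma^{-3/2}Y_{\sigma t}$, and rescale all particles and Brownian motions in the same way as $X$. The covariances become $\sigma^{-1}P_{\sigma t}$ and $\sigma^{-1}\bar P_{\sigma t}$. The new processes satisfy \eqref{modelC}, \eqref{EnKBF} and \eqref{MF} with the coefficients $C$, $H$, $\Gamma_0$ and
\[
B'(x)=\sigma^{1/2}B(\sigma^{1/2}x),\qquad \|B'\|_{\Lip}=\sigma\|B\|_{\Lip}.
\]
Since $H$ is injective, $(0,H)$ is detectable. The thresholds in (a) do not depend on the initial laws, so (a) applies with $A=0$.
\end{proof}

\begin{remark}
The same rescaling allows large nonlinearities under partial observations. If $(A,H)$ is detectable and $f$ is any Lipschitz map, the conclusion of Theorem \ref{thmC} holds for $B(x)=\sigma^{-1}Ax+f(x)$ and $\Gamma=\sigma\Gamma_0$ as soon as $\sigma\|f\|_{\Lip}\le\eps_0$.
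\end{remark}

\subsection{The linear model case}
If $B(x)=Ax$ and $X_0$ has the Gaussian law $\bar\pi_0$, then $(\bar m_t,\bar P_t)$ is the Kalman--Bucy filter (see \cite[Section 4.1]{LS}). By Theorem \ref{thmC}(a), detectability of $(A,H)$ then suffices for both the ensemble mean and the ensemble covariance to stay within $\cC M^{-1/2}$ of the posterior moments in $L^p$, at all times and for all $M\ge M_0(p)$.

\section{Conclusion and Outlook}
\noindent
The sampling error of the ESRF does not accumulate in time if the signal is weakly nonlinear and detectable, or if it is accurately and fully observed. On bounded intervals the continuous-time filter converges at the Monte Carlo rate with no structural condition at all. For nonlinear $B$ these are statements about the mean field filter, which in general differs from the posterior.

Proposition \ref{propNec} shows that a time-uniform bound needs some condition on $(B,H)$. We do not know the exact condition for strongly nonlinear, partially observed signals. Our thresholds depend on $p$ and on the dimension, and the proofs use $Q>0$. It would be interesting to treat degenerate model noise, and to obtain ensemble sizes governed by an effective dimension, as \cite{CSW} does for linear models without model noise.

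\appendix
\section{Proof of the Lemmata}

\subsection{Proof of Lemma \ref{lemStep}}\label{appStep}
Given $\cF_k$ and $V_k$, the entries of $\sqrt M[w]$ and of $\sqrt M[zw^T]/|z|_M$ are centered Gaussian with variance at most one. The entries of $\sqrt M([ww^T]-\Id)$ are normalized sums of i.i.d.\ centered subexponential variables. By Bernstein's inequality they are subexponential uniformly in $M$. Thus $\zeta_k$ is a sum of seven terms, each of which is sub-Gaussian given $\cF_k$, uniformly in $M$. This is the first claim.

Part (i) follows from \eqref{analysis}, \eqref{diffPsi}, \eqref{diffK}, Assumption \ref{assT} and $\|\Id-\cK(P)H\|\le\cC(1+\|P\|)$.

For (ii) let $h(x,y):=Axy^T+yx^TA^T+yy^T$. Since $[z]=0$, \eqref{forecast} gives the two decompositions with
\begin{gather*}
F=\tfrac M{M-1}[h(\xi^a,\varphi)],\qquad \bar F=\bE\,h(\bar\xi^{(1),a},\bar\varphi^{(1)}),\\
N=\tfrac M{M-1}\Big([zw^T]C^T+C[wz^T]+C\big([ww^T]-[w][w]^T\big)C^T\Big)-Q .
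\end{gather*}
The bounds follow from \eqref{phi}, the definition of $\zeta_k$, and $|z|_M\le(\|A\|+\eps)\sqrt{\tr P^a}$.

For (iii) put
\[
\chi_k:=M^{-1/2}+\|[\bar\varphi]\|+\|[h(\bar\xi^a,\bar\varphi)]-\bar F\| .
\]
Since $\|\bar\xi^{(1),a}\|+\|\bar\varphi^{(1)}\|\le\cC U_k$, the moment bound is \eqref{LLN}. Next,
\[
\delta_+=A\delta^a+[g]+[\bar\varphi]+C[w],\qquad \rho_+^{(i)}=A\rho^{(i),a}+g^{(i)}-[g]-[\bar\varphi]-C[w].
\]
With $\|g^{(i)}\|\le\eps\|r^{(i),a}\|$ and $\|[w]\|\le\zeta_k\chi_k$, this bounds $\cR_+-A\cR^a$. Finally $D_+-AD^aA^T=F-\bar F+N$, and
\[
F-\bar F=F/M+\big[h(\xi^a,\varphi)-h(\bar\xi^a,\bar\varphi)\big]+\big([h(\bar\xi^a,\bar\varphi)]-\bar F\big).
\]
The first term, the last term and $N$ are at most $\cP\chi_k$ in norm. By the Cauchy--Schwarz inequality the middle term is at most
\[
\cC\Big(|\rho^a|_M|\varphi|_M+\big(|\bar\xi^a|_M+|\varphi|_M+|\bar\varphi|_M\big)|\varphi-\bar\varphi|_M\Big).
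\]
It remains to insert $|\varphi|_M\le\eps U_k$, $|\bar\xi^a|_M+|\bar\varphi|_M\le\cC U_k$ and $|\varphi-\bar\varphi|_M\le\eps|r^a|_M+\chi_k$. \qed

\subsection{Proof of Lemma \ref{lemRec}}\label{appRec}
Since $\zeta\le\zeta^2/\beta+\beta/4$, Jensen's inequality gives
\[
\E[e^{s\zeta_j}\,|\,\cF_j]\le e^{\beta_1s}\quad(0\le s\le1),\qquad \beta_1:=\log2+\beta/4 .
\]
By \eqref{driftD}, $\tilde U_l\le\tilde U_{k_0}+\beta\sum_{j=k_0}^{l-1}\theta^{l-1-j}\zeta_j$. Successive conditioning yields
\begin{equation}\label{expU}
\sup_{l\ge k_0}\E e^{\tilde U_l/\beta}\le e^{\beta_1/(1-\theta)}\,\E e^{\tilde U_{k_0}},
\end{equation}
which proves the last assertion. Summing \eqref{driftD} also gives
\[
\sum_{j=l}^{k-1}\Lambda_j\le\beta_2\Big(\tilde U_l+\sum_{j=l}^{k-1}\zeta_j\Big),\qquad \beta_2:=\frac{1+\beta}{1-\theta}.
\]

Let $\mu_j:=1-c\Lambda_j^{-2}+\omega\Lambda_j^n\le(1-c\Lambda_j^{-2})(1+2\omega\Lambda_j^n)$. For all $x,K>0$ we have $1+x^n\le e^{nx}$ and $x^{-2}\ge K^{-2}-xK^{-3}$. Hence, if $n(2\omega)^{1/n}\le cK^{-3}$,
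\[
\log\mu_j\le-cK^{-2}+2cK^{-3}\Lambda_j .
\]
Fix $K$ so large that $s:=4pc\beta_2K^{-3}$ satisfies $s\le1/\beta$ and $\beta_1s\le pcK^{-2}$. Define $\omega_0$ by $n(2\omega_0)^{1/n}=cK^{-3}$. For $\omega\le\omega_0$, successive conditioning and \eqref{expU} give
\[
\E\prod_{j=l}^{k-1}\mu_j^{2p}\le e^{(-2pcK^{-2}+\beta_1s)(k-l)}\,\E e^{s\tilde U_l}\le\cC e^{-pc(k-l)/K^2}\,\E e^{\tilde U_{k_0}} .
\]
Iterating \eqref{recZ}, we have
\[
Z_k\le Z_{k_0}\prod_{j=k_0}^{k-1}\mu_j+\sum_{l=k_0}^{k-1}\Lambda_l^n\chi_l\prod_{j=l+1}^{k-1}\mu_j .
\]
Apply H\"older's inequality with exponents $4p,4p,2p$ to each term and sum the geometric series. \qed

\subsection{Proof of Lemma \ref{lemLyap}}\label{appLyap}
The left-hand side equals
\[
\lambda(A+A^T)-Q-(2\theta-1)P\Theta P-\theta\lambda(P\Theta+\Theta P)-F-F^T .
\]
The first two terms together are at most $-\frac\kappa2\Id\le-\frac{\kappa}{2(1+\tr P)}\Pi$, and the third is nonpositive. For $u\in\R^d$, \eqref{phi} and the Cauchy--Schwarz inequality give
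\[
|u^TFu|\le\eps\sqrt{\tr P}\,\|u\|\|P^{1/2}u\|,\qquad |u^TP\Theta u|\le\|\Theta\|\sqrt{\tr P}\,\|u\|\|P^{1/2}u\| .
\]
Since $\|u\|\|P^{1/2}u\|\le\lambda^{-1/2}u^T\Pi u$, the claim follows. The proof for the mean field quantities is identical. \qed

\subsection{Proof of Lemma \ref{lemKey}}\label{appKey}
We have $\|\Pi\|\le U^2$ and $\|\bar\Pi\|\le1+b$, so
\begin{equation}\label{norms}
\|\Pi^{-1/2}D\|_F\le\cC\sqrt{Z^0},\qquad \|D\|\le\cC U\sqrt{Z^0},\qquad \|\cR\|_F\le U\sqrt{Z^1}.
\end{equation}
Moreover $\|\Pi\|\le\|\bar\Pi\|+\|D\|\le\cC+\cC\|\Pi\|^{1/2}\sqrt{Z^0}$, which implies
\begin{equation}\label{spread}
|\xi|_M\le\sqrt{\tr P}\le\cC\big(1+\sqrt{Z^0}\big).
\end{equation}
We apply It\^o's formula to $Z=\tr(\Pi^{-1}D\bar\Pi^{-1}D)+\gamma^2\tr(\cR^T\Pi^{-1}\cR)$, using \eqref{sizeeq} and \eqref{erreq}, and sort the terms into four groups.

\emph{Linear terms and drifts of $\Pi$ and $\bar\Pi$.} A column $x$ of $\cR$ has linear drift $A_\theta x$. Together with the drift of $\Pi$, it contributes to the drift of $x^T\Pi^{-1}x$ the amount
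\[
u^T\big(A_\theta\Pi+\Pi A_\theta^T-\Phi(P,F)\big)u\le\ell_\lambda(\tr P)\,x^T\Pi^{-1}x,\qquad u:=\Pi^{-1}x .
\]
For $Z^0$, the term $A_1D$ and the drift of $\Pi$ are handled in the same way, with $x$ running through the columns of $D\bar\Pi^{-1/2}$. The term $D\bar A_1^T$ and the drift of $\bar\Pi$ are handled by the mean field version of Lemma \ref{lemLyap}, with $x$ running through the columns of $D\Pi^{-1/2}$. The total is at most
\[
\ell_\lambda(\tr P)Z+\ell_\lambda(\tr\bar P)Z^0\le\Big(-\frac\kappa{2U^2}+\cC\big(\sqrt\lambda+\eps/\sqrt\lambda\big)U\Big)Z .
\]

\emph{Remaining drift of $\cR$.} By \eqref{norms}, the terms $D\Theta e$ and $D\Theta\bar\xi^{(i)}$ contribute at most $\cC\gamma^2U\sqrt{Z^0Z^1}\le\cC\gamma UZ$. The terms containing $g$ and $[\bar\varphi]$ contribute at most
\[
\cC_\lambda\gamma^2\sqrt{Z^1}\big(\eps\|\cR\|_F+\chi\big)\le\cC_\lambda\big(\eps UZ+\chi\sqrt Z\big).
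\]

\emph{Remaining drift of $D$.} Here it is essential to lose only one power of $U$. By \eqref{phi} and $[\xi]=0$,
\[
G=F/M+[(g-[g])\xi^T]+[\bar\varphi\rho^T]+\big([\bar\varphi\bar\xi^T]-\bar F\big).
\]
We have $|g-[g]|_M\le|g-v|_M$ for every vector $v$. Taking $v=0$ and $v=f(m)-f(\bar m)$ gives
\[
|g-[g]|_M\le\eps\min\big(|r|_M,\ |\xi|_M+|\bar\xi|_M\big)\le2\eps U\min\big(\sqrt{Z^1},1\big).
\]
Similarly $|\rho|_M\le2U\min(\sqrt{Z^1},1)$, and $|\bar\varphi|_M\le\eps(|\bar\xi|_M+\sqrt b)\le\cC\eps(1+\chi)$. Together with \eqref{spread} and $\|F\|\le\eps U^2$, this yields
\[
\|G\|\le\cC\eps U\big(\sqrt{Z^0}+\sqrt{Z^1}\big)+\cC(1+\eps)U^2\chi .
\]
So $G+G^T$ contributes at most
\[
\cC_\lambda\sqrt{Z^0}\,\|G\|\le\cC_\lambda\frac\eps\gamma UZ+\cC_\lambda(1+\eps)U^2\chi\sqrt Z .
\]

\emph{Martingale terms.} Write $Z=\tr(y^T\Pi^{-1}y)$ with $y:=(D\bar\Pi^{-1/2},\gamma\cR)$, and note that $\bar\Pi$ has finite variation. In the direction $(y',\Pi')$, the first and second order Taylor terms of this function are
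\[
2\tr(y^T\Pi^{-1}y')-\tr(y^T\Pi^{-1}\Pi'\Pi^{-1}y)\qquad\text{and}\qquad\big\|\Pi^{-1/2}(y'-\Pi'\Pi^{-1}y)\big\|_F^2 .
\]
For a matrix-valued It\^o differential, let $\nu(\cdot)$ be the sum of the quadratic variation rates of its entries. Put $\nu_1:=\nu(\Pi^{-1/2}\dd y)$ and $\nu_2:=\nu(\Pi^{-1/2}\dd N\,\Pi^{-1/2})$. Then the It\^o correction is at most $2\nu_1+2\nu_2Z$, and the martingale part $\cM$ of $Z$ satisfies $\dd\langle\cM\rangle\le(8\nu_1Z+2\nu_2Z^2)\dd t$. For symmetric matrices $S_1,S_2$, the definition of $N$ gives
\[
\nu(S_1\,\dd N\,S_2)\le\frac2{M-1}\Big(\tr(S_1QS_1)\tr(S_2PS_2)+\tr(S_2QS_2)\tr(S_1PS_1)\Big).
\]
Using $\tr(\Pi^{-1}P)\le d$, \eqref{erreq} and \eqref{norms}, we obtain
\[
\nu_2\le\cC_\lambda/M,\qquad \nu_1\le\cC\gamma^2Z^0+\cC_\lambda U^2/M .
\]

Adding the four groups, and using $M^{-1}\le\chi^2$ and $\cC_\lambda(1+\eps)U^2\chi\sqrt Z\le\gamma Z+\cC_{\lambda,\gamma,\eps}U^4\chi^2$, we arrive at \eqref{key}. \qed

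\subsection{Proof of Lemma \ref{lemWeight}}\label{appWeight}
By \eqref{driftC}, the drift of $e^{s\tilde U}$ is at most
\[
\big(s\beta+\tfrac12s^2\beta-s\alpha U\big)e^{s\tilde U}\le\cC_s-e^{s\tilde U}.
\]
Localization and Fatou's lemma give $\E e^{s\tilde U_t}\le\E e^{s\tilde U_{t_0}}+\cC_s$, which is the first claim. The bound $\cE^{2p}\le\cC\Xi$ holds because $\cE^2\le\cC\gamma^{-2}U^2Z$ by \eqref{RE} and \eqref{norms}.

Now apply It\^o's formula to $\Xi$. By the Kunita--Watanabe inequality, the covariation term divided by $e^{\eta\tilde U}$ is at most
\[
p\eta Z^{p-1}\sqrt{\beta(\omega Z^2+\psi Z)}\le\tfrac12\eta^2\beta Z^p+\tfrac12p^2\big(\omega Z^p+\psi Z^{p-1}\big).
\]
Since $p\ge2$ and $U\ge1$, the drift of $\Xi$ divided by $e^{\eta\tilde U}$ is therefore at most
\[
\big(-\kappa U^{-2}-\eta\alpha U+(\eta+\eta^2)\beta\big)Z^p+2p^2\big(\omega UZ^p+\psi Z^{p-1}\big).
\]
We have $\psi Z^{p-1}\le\omega Z^p+\omega^{1-p}\psi^p$. This gives the differential inequality in \eqref{Xi} with $\Sigma:=2p^2\omega^{1-p}\psi^pe^{\eta\tilde U}$. Finally, \eqref{LLN} and \eqref{phi} give $\|\chi_t\|_{4p}\le\cC M^{-1/2}\|U_t\|_{8p}^2$. The first claim and the Cauchy--Schwarz inequality then yield $\sup_{t\in I}\E\Sigma_t\le\cC M^{-p}$. \qed

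\begin{thebibliography}{99}

\bibitem{AM}
Anderson, B. D. O., Moore, J. B.,
Optimal Filtering. Prentice-Hall, 1979.

\bibitem{BD}
Bishop, A. N., Del Moral, P.,
On the mathematical theory of ensemble (linear-Gaussian) Kalman--Bucy filtering.
Mathematics of Control, Signals, and Systems, Vol. 35, 835--903, 2023.

\bibitem{CMSV}
Calvello, E., Monmarch\'e, P., Stuart, A. M., Vaes, U.,
Accuracy of the ensemble Kalman filter in the near-linear setting.
SIAM Journal on Numerical Analysis, Vol. 64, 2026.

\bibitem{CSW}
Cheng, X., Sanz-Alonso, D., Waniorek, N.,
Time-uniform accuracy of ensemble Kalman filters with localization.
arXiv:2609.23927, 2026.

\bibitem{CNNR}
Coghi, M., Nilssen, T., N\"usken, N., Reich, S.,
Rough McKean--Vlasov dynamics for robust ensemble Kalman filtering.
Annals of Applied Probability, Vol. 33, 2023.

\bibitem{DH}
Del Moral, P., Horton, E.,
A theoretical analysis of one-dimensional discrete generation ensemble Kalman particle filters.
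arXiv:2107.01855, 2021.

\bibitem{DKT}
Del Moral, P., Kurtzmann, A., Tugaut, J.,
On the stability and the uniform propagation of chaos of a class of extended ensemble Kalman--Bucy filters.
arXiv:1606.08256, 2016.

\bibitem{DNR}
Del Moral, P., Nasri, B., R\'emillard, B.,
Fluctuations and long-time stability of multivariate ensemble Kalman filters.
arXiv:2601.17392, 2026.

\bibitem{DT}
Del Moral, P., Tugaut, J.,
On the stability and the uniform propagation of chaos properties of ensemble Kalman--Bucy filters.
Annals of Applied Probability, Vol. 28, No. 2, 790--850, 2018.

\bibitem{dWRS}
de Wiljes, J., Reich, S., Stannat, W.,
Long-time stability and accuracy of the ensemble Kalman--Bucy filter for fully observed processes and small measurement noise.
SIAM Journal on Applied Dynamical Systems, Vol. 17, No. 2, 1152--1181, 2018.

\bibitem{Ertel}
Ertel, S.,
On the mean field theory of Ensemble Kalman filters for SPDEs.
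arXiv:2306.16863, 2023.

\bibitem{ES}
Ertel, S., Stannat, W.,
Analysis of the Ensemble Kalman--Bucy Filter for correlated observation noise.
arXiv:2205.14253, 2022.

\bibitem{HM}
Hairer, M., Mattingly, J. C.,
Spectral gaps in Wasserstein distances and the 2D stochastic Navier--Stokes equations.
Annals of Probability, Vol. 36, 2008.

\bibitem{HPS}
Hoffmann, F., Park, S., Stuart, A. M.,
Large-time behavior and accuracy of the mean-field ensemble Kalman filter in the linear detectable setting.
arXiv:2606.07729, 2026.

\bibitem{JBHM}
Jorgensen, F. J. N., Baptista, R., Hoffmann, F., Marzouk, Y.,
Quantitative Wasserstein propagation of chaos for transport ensemble filters.
arXiv:2606.25346, 2026.

\bibitem{LS}
Lange, T., Stannat, W.,
Mean field limit of Ensemble Square Root Filters - discrete and continuous time.
arXiv:2011.10516, 2020.

\bibitem{LMT}
Le Gland, F., Monbet, V., Tran, V.-D.,
Large sample asymptotics for the ensemble Kalman filter.
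In: The Oxford Handbook of Nonlinear Filtering, Oxford University Press, 598--631, 2011.

\bibitem{Tip}
Tippett, M. K., Anderson, J. L., Bishop, C. H., Hamill, T. M., Whitaker, J. S.,
Ensemble Square Root Filters.
Monthly Weather Review, Vol. 131, 1485--1490, 2003.

\bibitem{WH}
Whitaker, J. S., Hamill, T. M.,
Ensemble data assimilation without perturbed observations.
Monthly Weather Review, Vol. 130, No. 7, 1913--1924, 2002.

\end{thebibliography}
\end{document}
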